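\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Direct Proof of the Formula for the Fractional Part of the Eta Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Savin, Schulze and Sternin expressed the fractional part of the $\eta$-invariant under
Gilkey's parity condition, and that of the dimension functional of even and odd subspaces,
as a direct image in $K$-theory with coefficients $\Z[\frac12]/\Z$. We give a short
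self-contained proof of their theorem. An explicit even involution identifies both
invariants with the same normalized Fredholm index. The proof does not use the index formula
in subspaces, the $K$-theory of projective bundles, or the rigidity of the $\eta$-invariant.
\end{abstract}

\noindent{\bf AMS classification}: Primary 58J28; Secondary 58J20, 58J42, 19K56

\section*{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS} measures the asymmetry of the
spectrum of an elliptic self-adjoint operator $A$ on a closed manifold $M$. As a rule, even
its fractional part changes when $A$ is deformed. Gilkey \cite{G1,G2} discovered that this
does not happen for differential operators such that
\begin{equation}\label{gilkey}
\operatorname{ord}A+\dim M\quad\text{is odd}.
\end{equation}
Savin, Schulze and Sternin \cite[Theorem 5]{SSS} computed the resulting homotopy invariant.
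To a pseudodifferential subspace $\hL$ whose parity is opposite to that of $\dim M$ they
assigned a class $[L]\in K(T^*M,\Z[\frac12]/\Z)$, and they proved that
\[
\{d(\hL)\}=p_![L],\qquad \{\eta(A)\}=p_![L_+(A)].
\]
Here $d$ is the dimension functional of Savin and Sternin \cite{SS1,SS2}, and $\hL_+(A)$ is
the nonnegative spectral subspace of $A$.

Their proof rests on four earlier results, each of which was established separately for the
two parities:
\begin{enumerate}
\item the computation, up to $2$-primary torsion, of the $K$-theory of the projectivized
cotangent bundle \cite{G2,SS2};
\item the stable classification of even and odd subspaces \cite{SS1,SS2};
\item the index formula for elliptic operators in subspaces \cite{SS1,SS2};
\item the equality $\eta(A)=d(\hL_+(A))$, which is derived in \cite{SS1,SS2} from Gilkey's
rigidity theorem.
\end{enumerate}
The later formula for $\{2\eta(A)\}$ as a linking number \cite{SS3} starts from the same
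results. A survey of this theory is given in \cite{SS4}.

Our purpose is to prove the whole theorem without any of the four. We use one observation
instead. If the symbols of two subspaces are interchanged by an \emph{even involution}, then
the index of the corresponding operator between the subspaces is the difference of their
dimensions, with no topological term. For $d$ this is immediate from the defining
properties. For $\eta$ it says that the canonical trace vanishes on one commutator. The
involution can be written down explicitly; in odd dimensions this takes a one-line formula
(\ref{clifford}) with Clifford matrices. A single computation then shows that $d$ and $\eta$
are equal to the same normalized index. The existence and uniqueness of $d$ and results 3
and 4 become corollaries.

Several ingredients are borrowed. The class $[L]$, the comparison of two trivializations in
Proposition \ref{triv}(b), and the use of the index theorem for families in Proposition
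\ref{modm}(b) come from \cite{SSS}. Lemma \ref{antipode} is a version of
\cite[Proposition 2]{SSS} with a shorter local-to-global argument. We prove all these
statements again. For odd subspaces, an even symbol like our involution already appears in
\cite[Section 2]{SS2}, where it is used to express $d$ by a relative index. The Clifford
symbol appears there as well, for a different purpose. The existence of even trivializations
follows from Gilkey's work \cite{G2}, but we have not met the formula (\ref{clifford}) for
them. The canonical trace is due to Kontsevich and Vishik \cite{KV} and, in the
even-dimensional case needed here, to Grubb \cite{Gr}. It is well known that $\eta$ is a
regularized trace of the sign of $A$ (see, e.g., \cite{CDP}), and the computation of an index
from traces of parametrix remainders is classical.

We take for granted the calculus of classical pseudodifferential operators, including
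complex powers \cite{See}, basic $K$-theory, and the Atiyah--Singer theorem for families
\cite{AS}. The properties of the canonical trace that we need are verified in the Appendix.

\section{Subspaces, dimension and trace}

Let $M$ be a closed Riemannian manifold of dimension $n\ge1$. Let $\pi:S^*M\to M$ be the
cosphere bundle, and put
\[
\alpha(x,\xi)=(x,-\xi),\qquad \eps=(-1)^{n+1}.
\]
A symbol $a$ is \emph{even} if $\alpha^*a=a$. Bundles are Hermitian, operators are classical
pseudodifferential operators, and $K$-theory has compact supports. The letter $m$ always
denotes a power of $2$, and $mX$ is the direct sum of $m$ copies of $X$.

\medskip\noindent
{\bf 1. Subspaces and the index.}
A \emph{subspace} $\hL\subset C^\infty(M,E)$ is the range of a projection $P$ of order zero.
Its \emph{symbol} $L\subset\pi^*E$ is the range of the principal symbol of $P$. We say that
$\hL$ satisfies the \emph{parity condition} in the following two cases:
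\[
\begin{array}{ll}
\text{\emph{even case}:} & n\text{ is odd and }\alpha^*L=L;\\[2pt]
\text{\emph{odd case}:} & n\text{ is even and }L\oplus\alpha^*L=\pi^*E.
\end{array}
\]

Let $\hL_j=\Ran P_j$, $j=1,2$, and let $a:L_1\to L_2$ be an isomorphism. Extend $a$ to the
ambient bundles, take an operator of order zero with this principal symbol, and compose it
with $P_2$. This gives an operator $\widehat a:\hL_1\to\hL_2$. It is Fredholm on the
$L^2$-closures, since $\widehat{a^{-1}}$ inverts it modulo compact operators. Its index
$\ind(a;\hL_1,\hL_2)$ is independent of the choices and is additive under direct sums and
compositions.

\medskip\noindent
{\bf 2. The dimension functional.}
The functional $d$ of \cite{SS1,SS2} is defined on subspaces satisfying the parity
condition. It is additive under direct sums, vanishes on zero subspaces, and is specified by
three properties:
\begin{itemize}
\item[(D1)] $d(U\hL)=d(\hL)$ for invertible $U$ of order zero with even principal symbol;
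\item[(D2)] $d(\hL_1)-d(\hL_2)=\ind(1;\hL_1,\hL_2)$ if $L_1=L_2$;
\item[(D3)] $d(\hL^\perp)=-d(\hL)$.
\end{itemize}
We use nothing else about $d$. That such a functional exists and is unique is recovered in
Section \ref{remarks}.

Call a projection $P$ \emph{balanced} if the principal symbol $s$ of the involution $S=2P-1$
satisfies $\alpha^*s=\eps s$. Then $\Ran P$ satisfies the parity condition, and we write
$d(P)=d(\Ran P)$.

\begin{lemma}\label{balanced}
A subspace satisfying the parity condition is the range of a balanced projection $P$ such
that $d(1-P)=-d(P)$.
\end{lemma}

\begin{proof}
In the even case put $H=1$ and $h=1$. In the odd case let $r$ be the projection onto $L$
along $\alpha^*L$, and let $H$ be a positive invertible operator of order zero with principal
symbol $h=r^*r+(1-r)^*(1-r)$. This symbol is even, and $L$ is $h$-orthogonal to $\alpha^*L$.

Let $P$ be the projection onto $\hL=\Ran P_0$ that is orthogonal for the inner product
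$(Hu,v)$. It is pseudodifferential by the Kerzman--Stein formula
$P=P_0(1+P_0-H^{-1}P_0^*H)^{-1}$. Its principal symbol is the $h$-orthogonal projection onto
$L$, so $P$ is balanced. Since $\Ran(1-P)=H^{-1}\hL^\perp$, the last assertion follows from
(D1) and (D3).
\end{proof}

\noindent
{\bf 3. The $\eta$-invariant as a trace.}
Consider an operator of order $\mu$ with local symbols $b\sim\sum_{j\ge0}b_j$, where $b_j$ is
homogeneous of degree $\mu-j$. We say that it has \emph{parity} $\kappa=\pm1$ if
\[
b_j(x,-\xi)=\kappa(-1)^jb_j(x,\xi)\qquad\text{for all }j.
\]
Each $\xi$-derivative lowers the degree by one and reverses the sign in this relation. The
formulas of the calculus therefore show that parity is independent of coordinates, is
multiplicative, and passes to parametrices. In the same way, the complex powers of a positive
elliptic operator of parity $+1$ have parity $+1$, by the recursion for the symbol of the
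resolvent. A partition of unity shows that every even symbol is the principal symbol of an
operator of order zero and parity $+1$.

\begin{lemma}[\cite{KV,Gr}; see the Appendix]\label{trace}
On operators in $C^\infty(M,E)$ of order zero and parity $\eps$ there is a linear functional
$\TR$, additive under direct sums, such that for every such operator $B$:
\begin{itemize}
\item[\rm(T1)] $\TR B=\Tr B$ if $B$ is smoothing, and $\TR 1=0$ if $n$ is odd;
\item[\rm(T2)] $\TR(BC)=\TR(CB)$ if $C$ has order zero and parity $+1$;
\item[\rm(T3)] if $Q$ is a positive invertible elliptic operator of positive order and
parity $+1$, then the meromorphic continuation of $\Tr(BQ^{-z})$ is regular at $z=0$ and
equals $\TR B$ there.
\end{itemize}
\end{lemma}

Call a projection $P$ \emph{fully balanced} if $2P-1$ has parity $\eps$, and in this case put
\[
t(P)=\tfrac12\TR(2P-1).
\]
The functional $t$ is additive, $t(1-P)=-t(P)$, and $t(0)=t(1)=0$ for odd $n$.

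Let $A$ be an elliptic self-adjoint operator of positive order and parity $\eps$. This
includes differential operators satisfying (\ref{gilkey}), whose parity is
$(-1)^{\operatorname{ord}A}$. As in \cite{SSS}, $\eta$ means the reduced invariant
\[
\eta(A)=\frac12\Bigl(\dim\ker A+\sum_{\lambda\ne0}
\operatorname{sign}\lambda\,|\lambda|^{-z}\Bigr)\Big|_{z=0},
\]
where $\lambda$ runs over the eigenvalues of $A$. Let $\Pi$ and $P_+$ be the orthogonal
projections onto $\ker A$ and onto the nonnegative spectral subspace $\hL_+(A)$. The operator
$Q=(A^2+\Pi)^{1/2}$ has parity $+1$, and $2P_+-1=(A+\Pi)Q^{-1}$. Hence $P_+$ is fully
balanced, and (T3) gives
\begin{equation}\label{etat}
\eta(A)=t(P_+).
\end{equation}

\section{Trivializations of the symbol}

\begin{lemma}\label{antipode}
There is a $k$ such that $2^k(1+\eps\alpha^*)=0$ on $K^*(T^*M)$.
\end{lemma}

\begin{proof}
Put $e=1+\eps\alpha^*$, so that $e^2=2e$. Cover $M$ by charts $O_0,\dots,O_k$, and let
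$U_j=O_0\cup\dots\cup O_j$, $U_{-1}=\emptyset$. The map $e$ acts on the exact sequence
\[
K^*(T^*U_{j-1})\longrightarrow K^*(T^*U_j)\longrightarrow
K^*\bigl((U_j\setminus U_{j-1})\times\R^n\bigr).
\]
It vanishes on the last group, because there $\alpha$ is a product of $n$ reflections and
each of them acts by $-1$. By induction, $e^{j+1}=0$ on $K^*(T^*U_j)$. Thus
$2^ke=e^{k+1}=0$ on $K^*(T^*M)$.
\end{proof}

From now on $\hL\subset C^\infty(M,E)$ satisfies the parity condition. A
\emph{trivialization} of $L$ is an isomorphism $\sigma:mL\to\pi^*F$, where $F$ is a bundle on
$M$. It determines a second trivialization $\tau(\sigma)$, defined on $2mL$ and denoted by
$(1\pm\alpha^*)\sigma$ in \cite{SSS}. In the even case
\[
\tau(\sigma)=\sigma\oplus\alpha^*\sigma:\ 2mL\longrightarrow\pi^*(F\oplus F).
\]
In the odd case
\[
\tau(\sigma)=1\oplus\theta:\ 2mL\longrightarrow mL\oplus m\alpha^*L=\pi^*(mE),
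\qquad\theta=(\alpha^*\sigma)^{-1}\sigma .
\]

We define \emph{equivalence} of trivializations as the equivalence relation generated by
\[
\sigma\sim\sigma\oplus\sigma\qquad\text{and}\qquad\sigma\sim g\sigma,
\]
where $g:\pi^*F\to\pi^*F'$ is any elliptic symbol with $[g]=0$ in $K(T^*M)$. Homotopic
trivializations are equivalent. In particular, permuting identical summands does not change
the equivalence class, since the complex general linear groups are connected.

\begin{proposition}\label{triv}
{\rm(a)} The bundle $L$ has a trivialization.

{\rm(b)} The equivalence class of $\tau(\sigma)$ does not depend on $\sigma$.

{\rm(c)} In the even case $L$ has an even trivialization.
\end{proposition}

\begin{proof}
(a) Consider the exact sequence
$K(M)\xrightarrow{\pi^*}K(S^*M)\xrightarrow{\delta}K^1(T^*M)$. In both cases the parity
condition gives $\alpha^*\delta(L)=\eps\,\delta(L)$. By Lemma \ref{antipode},
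$2^{k+1}\delta(L)=0$, so the class of $2^{k+1}L$ comes from $K(M)$. On a finite complex of
dimension $\nu$, every $K$-class of rank at least $\nu$ is represented by a vector bundle,
which is unique up to isomorphism \cite{Hus}. Multiplying by a further power of $2$, we
therefore obtain an isomorphism $mL\cong\pi^*F$. (On components of $M$ where $L=0$, take
$F=0$.)

(b) Up to the order of summands, $\tau(\sigma\oplus\sigma)=\tau(\sigma)\oplus\tau(\sigma)$.
So we may double trivializations freely, and it is enough to compare $\sigma$ and $\sigma'$
defined on the same bundle $mL$. Put $g=\sigma'\sigma^{-1}$. In the even case
$\tau(\sigma')\tau(\sigma)^{-1}$ equals $g\oplus\alpha^*g$. In the odd case it is conjugate,
by $\sigma\oplus\alpha^*\sigma$, to $1\oplus(\alpha^*g)^{-1}g$. In both cases its class is
$(1+\eps\alpha^*)[g]$. By Lemma \ref{antipode}, this class vanishes after $k$ more doublings
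of $\sigma$ and $\sigma'$.

(c) Embed $T^*M$ isometrically in a trivial bundle $M\times\R^l$. Clifford multiplication
gives matrices $c(\xi)$ of size $2^l$, linear in $\xi$, with $c(\xi)^2=|\xi|^2$. On $S^*M$
the matrix $q=(1+c)/2$ is a projection, and $\alpha^*q=1-q$. For any trivialization $\sigma$,
the map
\begin{equation}\label{clifford}
q\otimes\sigma+(1-q)\otimes\alpha^*\sigma:\quad
\C^{2^l}\otimes mL\longrightarrow\C^{2^l}\otimes\pi^*F
\end{equation}
is even, because $\alpha^*$ interchanges its two terms. Its inverse is
$q\otimes\sigma^{-1}+(1-q)\otimes(\alpha^*\sigma)^{-1}$.
\end{proof}

\section{The $\eta$-invariant as an index}

\begin{lemma}\label{exchange}
Let $P_1,P_2$ be balanced projections in the same space of sections, with ranges
$\hL_1,\hL_2$, and let $s_j$ be the principal symbol of $S_j=2P_j-1$. Suppose that $w$ is an
even symbol with $w^2=1$ and $ws_1=s_2w$. Then
\[
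\ind(w;\hL_1,\hL_2)=d(P_1)-d(P_2).
\]
If $P_1$ and $P_2$ are fully balanced, the same formula holds with $t$ in place of $d$.
\end{lemma}

\begin{proof}
Since $w^2=1$, operators with principal symbol $w$ have index zero in the ambient space.
Adding a smoothing operator to one of them, we get an invertible $U$. The subspace $U\hL_1$
has symbol $L_2$, so by (D2) and (D1)
\[
\ind(w;\hL_1,\hL_2)=\ind(1;U\hL_1,\hL_2)=d(\hL_1)-d(\hL_2).
\]

Now let the projections be fully balanced. Take $W$ of order zero and parity $+1$ with
principal symbol $w$, and put $V=\frac12(W+S_2WS_1)$. Then $V$ also has parity $+1$ and
principal symbol $w$, and $VS_1=S_2V$. Thus $V=V_+\oplus V_-$, where $V_\pm$ acts between the
$\pm1$-eigenspaces of $S_1$ and $S_2$. We have $\ind V_+=\ind(w;\hL_1,\hL_2)$ and
$\ind V_++\ind V_-=0$.

Let $R$ be a parametrix of $V$ such that $1-RV$ is a projection onto $\ker V$ and $1-VR$ is
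a projection along $\Ran V$. By (T1) and (T2),
\begin{align*}
\ind V_+-\ind V_-&=\Tr S_1(1-RV)-\Tr S_2(1-VR)\\
&=\TR S_1-\TR S_2+\TR\,[V,S_1R]\\
&=2t(P_1)-2t(P_2).
\end{align*}
The left-hand side is $2\ind V_+$.
\end{proof}

Define the \emph{normalized index} of a trivialization $\sigma:mL\to\pi^*F$ by
\[
\iota(\sigma)=\frac1m\ind\bigl(\sigma;m\hL,C^\infty(M,F)\bigr)\in\Z[\tfrac12].
\]
It depends only on $\hL$ and the equivalence class of $\sigma$, because an elliptic symbol
with $[g]=0$ has index zero.

\begin{theorem}\label{exact}
For every trivialization $\sigma$ of $L$,
\[
d(\hL)=\iota(\tau(\sigma)).
\]
If $\hL=\hL_+(A)$, where $A$ is elliptic and self-adjoint of positive order and parity
$\eps$, then also $\eta(A)=\iota(\tau(\sigma))$.
\end{theorem}

\begin{proof}
For the first assertion let $f=d$ and take $P$ from Lemma \ref{balanced}. For the second let
$f=t$ and $P=P_+$; see (\ref{etat}). In either setting $f$ is additive, $f(1-P)=-f(P)$, and
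$f(0)=f(1)=0$ for odd $n$. We must show that $f(P)=\iota(\tau(\sigma))$.

\emph{Even case.} By Proposition \ref{triv}(b),(c), we may assume that $\sigma$ is even. Then
$\tau(\sigma)=\sigma\oplus\sigma$. In $C^\infty(M,mE\oplus F)$ take $P_1=mP\oplus0$ and
$P_2=0\oplus1$. Let $L'$ be the kernel of the principal symbol of $P$, and put
\[
w=\sigma\ \text{ on }mL,\qquad w=\sigma^{-1}\ \text{ on }\pi^*F,\qquad
w=1\ \text{ on }mL'.
\]
This is an even involution with $ws_1=s_2w$. Lemma \ref{exchange} gives
$m\,\iota(\sigma)=f(P_1)-f(P_2)=mf(P)$, as required.

\emph{Odd case.} The map $\theta(\xi)=\sigma(-\xi)^{-1}\sigma(\xi)$ satisfies
$\alpha^*\theta=\theta^{-1}$. Therefore
\[
w=\theta\ \text{ on }mL,\qquad w=\alpha^*\theta\ \text{ on }m\alpha^*L
\]
is an even involution of $\pi^*(mE)$ interchanging $mL$ and $m\alpha^*L$. Lemma
\ref{exchange}, applied to $P_1=mP$ and $P_2=1-P_1$, gives
\begin{equation}\label{theta}
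\ind(\theta;\Ran P_1,\Ran P_2)=f(P_1)-f(P_2)=2mf(P).
\end{equation}
Since $\Ran P_1\oplus\Ran P_2=C^\infty(M,mE)$, the left-hand side is also the index of
$\tau(\sigma)=1\oplus\theta$, that is, $2m\,\iota(\tau(\sigma))$.
\end{proof}

\section{The index modulo $m$}

We recall the difference construction of \cite{SSS}. The Moore space $\MM_m$ is the closed
unit disk in $\C$ in which boundary points with the same $m$th power are identified. Let
$\gamma_m$ be the pull-back of the Hopf bundle under the map $\MM_m\to S^2$ that collapses
the boundary. The class $[\gamma_m]-1$ generates $\widetilde K(\MM_m)=\Z_m$. By definition,
\[
K(X,\Z_m)=K(X\times\MM_m,X\times pt),\qquad
K(X,\Z[\tfrac12]/\Z)=\varinjlim K(X,\Z_m).
\]
The limit is taken along the maps $\phi^*$, where $\phi:\MM_{2m}\to\MM_m$, $\phi(z)=z^2$. We
write $i_*$ for the map to the limit; for $X=pt$ it sends $j\in\Z_m$ to $j/m$. The direct
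image $p_!:K(T^*M,\Z_m)\to\Z_m$ for $p:M\to pt$ is the topological index of families over
$\MM_m$. It commutes with $\phi^*$ and so passes to the limit.

As $\MM_m$ is two-dimensional, bundles on it are classified by the rank and $c_1$. In
particular,
\begin{equation}\label{gamma}
m\gamma_m\cong\C^m,\qquad \phi^*\gamma_m\oplus\C\cong2\gamma_{2m}.
\end{equation}
Also, every map $\MM_m\to GL(l,\C)$ is null-homotopic: since $\pi_1(\MM_m)$ is finite, the
map lifts to the universal covering, which is $2$-connected.

Let $\sigma:mL\to\pi^*F$ be a trivialization. Let $Y$ be a bundle of rank $l$ on some Moore
space, with an isomorphism $\beta:\C^{lm}\to mY$. The composition
\begin{equation}\label{family}
\sigma_Y:\ \C^l\otimes\pi^*F\xrightarrow{\,1\otimes\sigma^{-1}\,}\C^l\otimes mL
\xrightarrow{\,\beta\otimes1_L\,}Y\otimes mL
\xrightarrow{\,1\otimes\sigma\,}Y\otimes\pi^*F
\end{equation}
is a family of elliptic symbols on $M$. By the preceding paragraph, its $K$-class does not
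depend on $\beta$. Over the base point $\beta$ is a constant matrix, so the class vanishes
there. The difference construction is
\[
[\sigma]=[\sigma_{\gamma_m}]\in K(T^*M,\Z_m).
\]

\begin{proposition}\label{modm}
{\rm(a)} The element $i_*[\sigma]$ depends only on the equivalence class of $\sigma$.

{\rm(b)} One has $p_!i_*[\sigma]=\iota(\sigma)\bmod\Z$.
\end{proposition}

\begin{proof}
(a) By (\ref{family}), $[g\sigma]=[\sigma]+([\gamma_m]-1)[g]$, which equals $[\sigma]$ if
$[g]=0$. Adding a trivial summand to $Y$ only adds an identity map to $\sigma_Y$, so by
(\ref{gamma})
\[
\phi^*[\sigma]=[\sigma_{\phi^*\gamma_m\oplus\C}]=[\sigma_{2\gamma_{2m}}]
=[(\sigma\oplus\sigma)_{\gamma_{2m}}]=[\sigma\oplus\sigma].
\]

(b) The family of elliptic operators
$(1\otimes\widehat\sigma)(\beta\otimes1_{\hL})\,\widehat{\sigma^{-1}}$ has symbol
$\sigma_{\gamma_m}$. Its middle factor is invertible, so its analytic index in $K(\MM_m)$ is
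$([\gamma_m]-1)\ind\widehat\sigma$. The analytic and topological indices of a family of
elliptic operators on a closed manifold, with compact parameter space, are equal \cite{AS}.
Hence $p_![\sigma]=\ind\widehat\sigma\bmod m$.
\end{proof}

\section{The fractional part}

We arrive at the main theorem of \cite{SSS}. Braces denote the residue modulo $\Z$.

\begin{theorem}\label{main}
Let $\hL$ be an even subspace on an odd-dimensional closed manifold $M$, or an odd subspace
on an even-dimensional one. Then there is an isomorphism $\sigma:2^NL\to\pi^*F$ for some $N$
and some bundle $F$ on $M$. The image
\[
[L]=i_*[\tau(\sigma)]\in K(T^*M,\Z[\tfrac12]/\Z)
\]
of the class $[\tau(\sigma)]\in K(T^*M,\Z_{2^{N+1}})$ is independent of $N$, $F$ and
$\sigma$, and
\[
\{d(\hL)\}=p_![L]\in\Z[\tfrac12]/\Z .
\]
Let $A$ be an elliptic self-adjoint operator of positive order. If $A$ is differential and
satisfies {\rm(\ref{gilkey})}, or more generally if $A$ has parity $\eps$, then
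\[
\{\eta(A)\}=p_![L_+(A)].
\]
\end{theorem}

\begin{proof}
The isomorphism exists by Proposition \ref{triv}(a). The element $[L]$ is well defined by
Propositions \ref{triv}(b) and \ref{modm}(a). By Proposition \ref{modm}(b),
$p_![L]=\{\iota(\tau(\sigma))\}$. Both formulas now follow from Theorem \ref{exact}.
\end{proof}

\section{Remarks}\label{remarks}

The proof of Theorem \ref{main} is complete. Here we note that the three theorems quoted in
\cite[Section 1]{SSS} follow from the same argument.

\medskip\noindent
{\bf 1. The functional $d$.}
Theorem \ref{exact} shows that $d$ is unique, that its values are dyadic, and that
$\eta(A)=d(\hL_+(A))$. For existence, define $d(\hL)=\iota(\tau(\sigma))$. This is
unambiguous by Proposition \ref{triv}, which does not involve $d$. Additivity and (D2) follow
from the additivity of the index. For (D1), let $u$ be the principal symbol of $U$ and
trivialize $uL$ by $\sigma\circ mu^{-1}$. This composes $\tau(\sigma)$ with copies of
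$u^{\pm1}$, which come from invertible operators.

In the even case (D3) holds because the addition map $L\oplus L^\perp\to\pi^*E$ is an even
trivialization of index zero. In the odd case take $P$ and $H$ as in Lemma \ref{balanced}, so
that $2m\,d(\hL)$ is the index in (\ref{theta}). Passing to $\Ran(1-P)=H^{-1}\hL^\perp$ with
the trivialization $\alpha^*\sigma$ replaces $\theta$ by $\theta^{-1}$. Together with (D1),
this gives (D3).

\medskip\noindent
{\bf 2. The index formula in subspaces.}
Let $\hL_1,\hL_2$ satisfy the parity condition, and let $a:L_1\to L_2$ be an isomorphism.
Choose a trivialization $\sigma_2$ of $L_2$ and put $\sigma_1=\sigma_2\circ ma$. In the even
case $\tau(\sigma_1)=\tau(\sigma_2)(ma\oplus m\alpha^*a)$; here let
$\widetilde a=(\alpha^*a)^{-1}a\oplus1_{L_1^\perp}$. In the odd case let
$\widetilde a=a\oplus\alpha^*a$; then
$m\widetilde a\circ\tau(\sigma_1)=\tau(\sigma_2)\circ2ma$. In both cases $\widetilde a$ is an
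ordinary elliptic symbol. Taking indices and using Theorem \ref{exact}, we obtain the formula
of \cite{SS1,SS2}:
\[
\ind(a;\hL_1,\hL_2)=\tfrac12\ind\widetilde a+d(\hL_1)-d(\hL_2).
\]

\section*{Appendix. The canonical trace}

We prove Lemma \ref{trace} by the usual finite part computation (cf.\ \cite{KV,Gr}). Fix a
finite partition of unity $\varphi_i$ subordinate to charts that trivialize $E$, and cut-off
functions $\psi_i$ in the same charts with $\psi_i\varphi_i=\varphi_i$. Let $G$ have order
$-z$ and parity $\eps$, and let $b\sim\sum b_j$ be the complete symbol of $\varphi_iG\psi_i$
(we suppress the index $i$). With $\chi$ the indicator function of $\{|\xi|\ge1\}$, put
\begin{multline*}
I_z(G)=(2\pi)^{-n}\sum_i\int\Bigl[\,\int_{\R^n}
\tr\Bigl(b-\chi\sum_{j\le n}b_j\Bigr)d\xi\\
+\sum_{j<n}\frac1{z+j-n}\int_{|\xi|=1}\tr b_j\,dS\Bigr]dx .
\end{multline*}
This is defined for $\operatorname{Re}z>-1$, $z\ne1,\dots,n$. Set $\TR=I_0$.

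For $\operatorname{Re}z>n$, integration in polar coordinates gives $\Tr G=I_z(G)$. The term
$j=n$, which alone could have a pole at $z=0$, is absent from the second sum because $b_n$ is
odd in $\xi$.

Now take $G(z)=BQ^{-z/\mu}C$, where $\mu=\operatorname{ord}Q$. By \cite{See}, the symbol of
$G(z)$, its homogeneous terms and its remainders are holomorphic in $z$, with locally uniform
estimates. Thus $I_z(G(z))$ is the meromorphic continuation of $\Tr G(z)$. It is regular at
$z=0$, where it equals $\TR(BC)$. For $C=1$ this proves (T3). Taking $Q=1+\nabla^*\nabla$, we
see that $\TR$ is independent of the charts, and the identity
$\Tr(BQ^{-z}C)=\Tr(CBQ^{-z})$ gives (T2).

Additivity is clear from the definition. For a smoothing operator all $b_j$ vanish, so
$\TR=\Tr$. For $G=1$ we have $b=b_0=\varphi_i$, and the bracket is a multiple of
$\operatorname{vol}\{|\xi|\le1\}-\frac1n\operatorname{vol}\{|\xi|=1\}=0$. This proves (T1).
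\hfill$\square$

\end{document}
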